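\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\def\tilde{\widetilde}

\begin{document}

\title{The Calder\'on problem with data on disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inverse boundary problems in which the Dirichlet data are supported in an open set $\Gamma_D$ and the Neumann data are measured on a disjoint open set $\Gamma_N$. For the ball in $\R^n$, $n\ge2$, we prove that these data determine a bounded potential if the convex hulls of $\Gamma_D$ and $\Gamma_N$ meet, and that they do not if the closed convex hulls are disjoint. Thus four arbitrarily small electrodes can suffice, while three cannot. The uniqueness result covers potential perturbations of the biharmonic operator. We also show that every electrode pattern of the first kind, scaled down at a boundary point of an arbitrary compact manifold of dimension $n\ge3$, determines a Riemannian metric which is known near the electrodes.
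\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $B\subset\R^n$, $n\ge2$, be the open unit ball, with exterior unit normal $\nu$, and let $\Gamma_D,\Gamma_N\subset\p B$ be non-empty open sets. For $q\in L^\infty(B;\C^{m\times m})$, $m\ge1$, consider the operator $P=-\Delta+q$ on $\C^m$--valued functions. Our standing hypothesis on all potentials is that
\begin{itemize}
\item[(A)] $0$ is not a Dirichlet eigenvalue of $P$ in $B$.
\end{itemize}
For $f\in C_0^\infty(\Gamma_D;\C^m)$, let $u\in H^1(B)$ solve $Pu=0$, $u|_{\p B}=f$, and set
\[
\Lambda_q^{\Gamma_D,\Gamma_N}f=\p_\nu u|_{\Gamma_N}.
\]
The inverse problem is to find $q$ from this map. Matrix potentials are allowed so as to include the biharmonic operator.

With data on the whole boundary, uniqueness in dimension $n\geq3$ goes back to \cite{SU}. The work \cite{DKSU} extended the method to certain conformally transversally anisotropic manifolds, and in that geometry \cite{Yan} reconstructs a potential perturbation of the biharmonic operator, again from the full Dirichlet--to--Neumann map. For partial data with $\Gamma_D\cap\Gamma_N\neq\emptyset$, see \cite{BU}, \cite{KSjU}, \cite{Isakov}, \cite{IUY10}, and \cite{KLU} for the biharmonic operator. Geometric restrictions have recently been removed. A smooth potential on any compact manifold of dimension $n\ge3$ is determined by the full data \cite{CJLT}, and a smooth metric is determined by the data on any one boundary patch \cite{OpenAI}.

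Much less is known when $\Gamma_D$ and $\Gamma_N$ have disjoint closures, so that only the transmitted signal is recorded. The kernel of $\Lambda_q^{\Gamma_D,\Gamma_N}$ then has no singularity. There is no boundary determination, and the continuation arguments of \cite{CJLT}, \cite{OpenAI} have nowhere to start. In the plane, uniqueness was proved in \cite{IUY11} for two pairs of alternating arcs, and the case of general disjoint sets is among the open questions in the survey \cite{KS14}. The works \cite{DKN1}, \cite{DKN2} give counterexamples on cylinders, with $\Gamma_D$ and $\Gamma_N$ in different components of the boundary, and exhibit a conformal gauge for metrics. In dimension $n\ge3$ we know of no uniqueness theorem for small disjoint sets. We also know of no counterexample for potentials in a smooth Euclidean domain with connected boundary.

We show that in the ball the answer depends on a convexity condition.

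\begin{defn}
The sets $\Gamma_D$ and $\Gamma_N$ are linked if their convex hulls in $\R^n$ intersect.
\end{defn}

\begin{thm}\label{thm_main}
Let $n\ge2$ and let $\Gamma_D$, $\Gamma_N$ be linked. If $q,\tilde q\in L^\infty(B;\C^{m\times m})$ satisfy (A) and $\Lambda_q^{\Gamma_D,\Gamma_N}=\Lambda_{\tilde q}^{\Gamma_D,\Gamma_N}$, then $q=\tilde q$.
\end{thm}

\begin{thm}\label{thm_counter}
Let $n\ge2$ and assume that the convex hulls of $\overline{\Gamma_D}$ and $\overline{\Gamma_N}$ are disjoint. Then there is a one-parameter family of distinct scalar potentials $0\le q_s\in C^\infty(\overline B)$, vanishing near $\overline{\Gamma_D}\cup\overline{\Gamma_N}$, such that $\Lambda_{q_s}^{\Gamma_D,\Gamma_N}$ is independent of $s$.
\end{thm}

For instance, in every dimension, arbitrarily small neighborhoods of $\{\pm e_1\}$ and of $\{\pm e_2\}$ are linked. On the other hand, Theorem \ref{thm_counter} applies to any two caps with disjoint closures, however narrow the gap between them. It also applies to sufficiently small neighborhoods of three distinct points, however they are divided between $\Gamma_D$ and $\Gamma_N$.

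\begin{cor}\label{cor_main}
\begin{itemize}
\item[(i)] Let $\Gamma_D,\Gamma_N$ be linked, let $q\in L^\infty(B)$, and assume that $\Delta^2+q$ is injective under the Navier conditions $u=\Delta u=0$ on $\p B$. Then $q$ is determined by the map $(u,\Delta u)|_{\p B}\mapsto(\p_\nu u,\p_\nu\Delta u)|_{\Gamma_N}$, taken over solutions of $(\Delta^2+q)u=0$ with Navier data in $C_0^\infty(\Gamma_D)$.
\item[(ii)] A conductivity $0<\gamma\in C^2(\overline B)$ with known boundary values is determined by voltages applied on $\Gamma_D$ and currents measured on $\Gamma_N$ if these sets are linked. In general it is not determined if their closed convex hulls are disjoint.
\end{itemize}
\end{cor}

Linking also gives uniqueness in the absence of any symmetry. Let $\HH=\{x\in\R^n:x_n\ge0\}$. By a \emph{pattern} we mean two sets $U_D,U_N\subset\HH$, each a finite union of relatively open half balls centered on $\p\HH$, the closures of all these half balls being disjoint. A pattern is linked if a M\"obius map of the half space onto $B$ carries $U_D\cap\p\HH$ and $U_N\cap\p\HH$ to linked sets. This means that no round sphere or hyperplane in $\p\HH$ has these two sets on opposite sides.

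\begin{thm}\label{thm_manifold}
Let $n\ge3$, let $(U_D,U_N)$ be a linked pattern, and let $L>0$. There is $\eps_0>0$, depending only on the pattern and on $L$, with the following property. Let $M$ be a compact connected smooth $n$--manifold with boundary, and let a boundary chart identify an open subset of $M$ with $\{x\in\HH:|x|<2\}$. Let $g,\tilde g$ be smooth metrics on $M$ whose coefficients have $C^2$ norms at most $L$ in this chart, with $g(0)=I$. Let $0<\eps<\eps_0$, and assume that
\begin{itemize}
\item[(a)] $g=\tilde g$ on $\eps U_D\cup\eps U_N$;
\item[(b)] for every $f\in C_0^\infty(\eps U_D\cap\p M)$, the $g$--harmonic and the $\tilde g$--harmonic extensions of $f$ have the same normal derivative on $\eps U_N\cap\p M$.
\end{itemize}
Then $\tilde g=\Phi^*g$ for a diffeomorphism $\Phi$ of $M$ which is the identity on $\eps U_D\cup\eps U_N$.
\end{thm}

\begin{rem}
Nothing is assumed about $g$ and $\tilde g$ outside the chart, and the set in (a) does not connect $\eps U_D$ to $\eps U_N$. We prove that (a) and (b) force the two Dirichlet--to--Neumann maps to agree on a single patch. The last step of the proof is then the following theorem from the preprint \cite{OpenAI}: if $n\ge3$ and two smooth metrics $g,\tilde g$ on $M$ give the same Dirichlet energies to the harmonic extensions of all data supported in a non-empty proper open set $\Gamma\subset\p M$, then $\tilde g=\Phi^*g$ for a diffeomorphism $\Phi$ with $\Phi|_\Gamma=\mathrm{Id}$. Our other results do not depend on \cite{OpenAI}.
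\end{rem}

\begin{rem}
For the ball we leave open the borderline case, in which the convex hulls are disjoint but their closures touch. On a general manifold we do not decide the case of unlinked sets, or of linked sets which are not small.
\end{rem}

The proofs use a mixed kernel $K(x,y)$, which solves the equation for $q$ in $x$ and the equation for $\tilde q$ in $y$. This object is taken from \cite{OpenAI} and \cite{CJLT}, where it is continued step by step out of a region in which the two problems agree. We construct it globally instead. Two points $a\in\Gamma_D$ and $b\in\Gamma_N$ define the limiting Carleman weight
\[
t_{ab}(z)=\log\frac{|z-a|}{|z-b|}.
\]
Its gradient is tangent to $\p B$, and it makes the ball a transversally anisotropic cylinder. Weights of this kind were used for partial data in \cite{KS13}. We expand the Green function in complex geometric optics solutions with a pole at $a$ or at $b$, and show that the data force the solutions with a pole at $a$ for the two potentials to have the same Cauchy data on $\Gamma_N$. This produces $K$ on the set $\{t_{ab}(x)<t_{ab}(y)\}$.

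The kernels obtained from different pairs $(a,b)$ turn out to be compatible. When $\Gamma_D$ and $\Gamma_N$ are linked, their domains cover the complement of the diagonal, and an estimate near the diagonal shows that $K$ is the Green function. When the sets are separated, a layer between them can be translated along the cylinder without changing the data. This counterexample is a variant of the separation of variables in \cite{DKN1}.

Section \ref{sec_2} contains the geometry of linked sets and the compatibility of mixed kernels. The kernels for the ball are constructed in Section \ref{sec_3}. Theorems \ref{thm_main} and \ref{thm_counter} and Corollary \ref{cor_main} are proved in Section \ref{sec_4}, and Theorem \ref{thm_manifold} in Section \ref{sec_5}. Appendix \ref{appendix} supplies the interpolation inequality, with an almost sharp exponent, that is needed there.

\section{Linked sets and mixed kernels}\label{sec_2}

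Let $\Gamma_D$ and $\Gamma_N$ be linked. We claim that
\begin{equation}\label{eq_nosep}
\text{if $\ell$ is affine, $\ell\le0$ on $\Gamma_D$ and $\ell\ge0$ on $\Gamma_N$, then $\ell=0$.}
\end{equation}
Suppose that such an $\ell$ is not zero. A zero of $\ell$ in $\Gamma_D$ would be a local maximum of $\ell|_{\p B}$, hence its only global maximum. This is incompatible with $\ell\ge0$ on the open set $\Gamma_N$. So $\ell<0$ on $\Gamma_D$, and the convex hulls are disjoint, a contradiction.

The unit sphere in the space of affine functions is compact. Hence \eqref{eq_nosep} holds already for some finite subsets of $\Gamma_D$ and $\Gamma_N$, and it persists when these are moved slightly. After shrinking $\Gamma_D$ and $\Gamma_N$, we may therefore assume from now on that \eqref{eq_nosep} holds and that $\overline{\Gamma_D}\cap\overline{\Gamma_N}=\emptyset$.

\begin{lem}\label{lem_cover}
Let $y\in B$.
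\begin{itemize}
\item[(i)] For each $x\in\overline B\setminus\{y\}$ there are $a\in\Gamma_D\setminus\{x\}$ and $b\in\Gamma_N\setminus\{x\}$ with $t_{ab}(x)<t_{ab}(y)$.
\item[(ii)] For each unit vector $\omega$ there are $a\in\Gamma_D$ and $b\in\Gamma_N$ with $\omega\cdot\nabla t_{ab}(y)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i). For $z\in\p B$ let $F(z)=|x-z|/|y-z|$, so that
\begin{equation}\label{eq_cocycle}
t_{ab}(y)-t_{ab}(x)=\log F(b)-\log F(a).
\end{equation}
It suffices to find $a,b$ with $F(a)<F(b)$, since this is an open condition. If there are none, let $\lambda=\sup_{\Gamma_N}F^2$. The function $\lambda|y-z|^2-|x-z|^2$ agrees on $\p B$ with an affine function, which vanishes by \eqref{eq_nosep}. Thus $x=\lambda y$ and $\lambda(1+|y|^2)=1+|x|^2$, so that $(\lambda-1)(1-\lambda|y|^2)=0$. This gives $x=y$ or $|x||y|=1$, and both are excluded.

(ii). We have $\omega\cdot\nabla t_{ab}(y)=\phi(a)-\phi(b)$ with $\phi(z)=\omega\cdot(y-z)/|y-z|^2$. If this is never positive, let $\lambda=\sup_{\Gamma_D}\phi$. By \eqref{eq_nosep}, $\omega\cdot(y-z)-\lambda|y-z|^2$ vanishes on $\p B$. Hence $\omega=2\lambda y$ and $\lambda(1-|y|^2)=0$, which is impossible.
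\end{proof}

Let $\tilde P=-\Delta+\tilde q$, and let $P^t=-\Delta+q^t$ be the transpose of $P$ for the bilinear pairing $\langle u,f\rangle=\int u\cdot f$. Objects associated with $\tilde q$ carry a tilde.

By a \emph{solution} in a relatively open set $O\subset\overline B$ we mean a solution of the homogeneous equation which vanishes on $O\cap\p B$. Solutions lie in $W^{2,p}_{\rm loc}(O)\subset C^1(O)$ for $n<p<\infty$. By unique continuation, if $O$ is connected, a solution is determined by its normal derivative on any non-empty open part of $O\cap\p B$.

We write the Green operator of $P$ as $Gf(y)=\int_B G(x,y)f(x)\,dx$. Off the diagonal, the columns of $G(x,y)$ are solutions for $P$ in $y$, and its rows are solutions for $P^t$ in $x$. For any continuous kernel which is a solution in each variable, elliptic estimates applied in each variable in turn show that $\nabla_x\nabla_y$ of the kernel is continuous up to the boundary. The equality $\Lambda_q^{\Gamma_D,\Gamma_N}=\Lambda_{\tilde q}^{\Gamma_D,\Gamma_N}$ says that
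\begin{equation}\label{eq_data}
\p_{\nu(x)}\p_{\nu(y)}G=\p_{\nu(x)}\p_{\nu(y)}\tilde G\quad\text{on }\Gamma_D\times\Gamma_N.
\end{equation}
Equivalently, $\Lambda_{q^t}^{\Gamma_N,\Gamma_D}=\Lambda_{\tilde q^t}^{\Gamma_N,\Gamma_D}$. We assume \eqref{eq_data} in the rest of this section and in Section \ref{sec_3}.

\begin{defn}\label{def_mixed}
Let $(a,b)\in\Gamma_D\times\Gamma_N$ and $s_1<s_2$, and consider the subsets $O_1=\{t_{ab}<s_1\}$ and $O_2=\{t_{ab}>s_2\}$ of $\overline B\setminus\{a,b\}$. A mixed kernel for $(a,b)$ is a continuous matrix function $K$ on $O_1\times O_2$ whose rows are solutions for $P^t$ in $x$, whose columns are solutions for $\tilde P$ in $y$, and which satisfies
\begin{equation}\label{eq_N}
\p_{\nu(y)}K=\p_{\nu(y)}G\quad\text{on }O_1\times(\Gamma_N\cap O_2).
\end{equation}
\end{defn}

\begin{lem}\label{lem_glue}
\begin{itemize}
\item[(i)] A mixed kernel satisfies $\p_{\nu(x)}K=\p_{\nu(x)}\tilde G$ on $(\Gamma_D\cap O_1)\times O_2$.
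\item[(ii)] Mixed kernels for $(a,b)$ and for $(a',b')$ agree on their common domain if $a=a'$ or $b=b'$.
\item[(iii)] Let $\kappa\in\R$. If $t(y)-t(x)>\kappa$ both for $t=t_{ab}$ and for $t=t_{a'b'}$, then the same holds for $t=t_{ab'}$ or for $t=t_{a'b}$.
\end{itemize}
\end{lem}

\begin{proof}
(i). For $x\in\Gamma_D\cap O_1$, the columns of $\p_{\nu(x)}(K-\tilde G)(x,\cdot)$ are solutions for $\tilde P$ in the connected set $O_2$. Their normal derivatives vanish on $\Gamma_N\cap O_2$ by \eqref{eq_N} and \eqref{eq_data}.

(ii). Let the two domains be $O_1\times O_2$ and $O_1'\times O_2'$, and suppose that $b=b'$. Map $B$ to the half space with $b$ going to infinity. Then $O_2\cap O_2'$ becomes the complement of two closed half balls centered on the boundary. This set is invariant under upward translations and contains all points far from the origin. So it is connected and meets $\Gamma_N$. Now apply \eqref{eq_N} and unique continuation in $y$. If $a=a'$, argue in the same way in $x$, using (i).

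(iii). By \eqref{eq_cocycle}, the sum of the increments $t(y)-t(x)$ for $(a,b')$ and $(a',b)$ equals their sum for $(a,b)$ and $(a',b')$.
\end{proof}

\section{Green operators on the cylinder}\label{sec_3}

Fix $(a,b)\in\Gamma_D\times\Gamma_N$ and write $t=t_{ab}$. There is a M\"obius map $\varkappa$ of $B$ onto the upper half space with $|\varkappa|=e^t$. Writing $\varkappa=e^t\theta$, we identify $\overline B\setminus\{a,b\}$ with the cylinder $Z=\R\times S_+$, where $S_+\subset\mathbb S^{n-1}$ is a closed hemisphere. The points $a$ and $b$ become the ends $t=-\infty$ and $t=+\infty$. The Euclidean metric becomes $c^2(dt^2+d\theta^2)$, where
\[
c(z)=\frac{|z-a||z-b|}{|a-b|}\le Ce^{-|t|}.
\]
After the substitution $u\mapsto c^{(n-2)/2}u$, the operator $P$ is a positive multiple of
\[
P_0+V,\qquad P_0=-\p_t^2+A^2,\qquad V=c^2q,\qquad |V|\le Ce^{-2|t|}.
\]
Here $A^2=-\Delta_\theta+(n-2)^2/4$ with Dirichlet conditions on $S_+$. The substitution identifies $H_0^1(B)$ with $H^1_0(Z)$, multiplies Green kernels by $(c(x)c(y))^{(n-2)/2}$, and preserves \eqref{eq_data}. In this section $P$ stands for $P_0+V$, and $G$ for its Green operator.

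The spectrum of $A$ is $\Sigma=\{n/2,n/2+1,\dots\}$. The eigenspace $E_\mu$ consists of the $\C^m$--valued spherical harmonics of degree $\mu-n/2+1$ which are odd across the equator. Hence
\begin{equation}\label{eq_harm}
\dim E_\mu\le C\mu^{n-2},\qquad \|Y\|_{L^\infty}\le C\mu^{(n-2)/2}\|Y\|_{L^2}\quad(Y\in E_\mu),
\end{equation}
and $Y\in E_\mu$ vanishes if $\p_\nu Y=0$ on $\p S_+$. Let $Y_{\mu j}$ be a real orthonormal basis of $E_\mu$.

We use the weighted spaces
\[
L_\sigma=e^{-\sigma t}L^2(Z),\qquad X_\sigma=e^{-\sigma t}(H^2\cap H_0^1)(Z).
\]
Call $\sigma\ge0$ admissible if its distance to $\Sigma$ is at least $1/2$. On $E_\mu$, the operator $e^{\sigma t}P_0e^{-\sigma t}$ is the Fourier multiplier $(\mu+\sigma-i\xi)(\mu-\sigma+i\xi)$. So, for admissible $\sigma$, the map $P_0:X_\sigma\to L_\sigma$ has an inverse $R_\sigma$, whose norm on $L_\sigma$ is at most $2/(1+\sigma)$. This construction is as in \cite{KSaU}.

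On $E_\mu$, the kernel of $R_\sigma$ is $e^{-\mu|t-s|}/(2\mu)$ if $\sigma<\mu$, and it is this function minus $e^{-\mu(t-s)}/(2\mu)$ if $\sigma>\mu$. Therefore, for admissible $\sigma<\sigma'$ and $f\in L_\sigma\cap L_{\sigma'}$,
\begin{equation}\label{eq_jump}
R_\sigma f-R_{\sigma'}f=\sum_{\sigma<\mu<\sigma'}\frac1{2\mu}\sum_je^{-\mu t}Y_{\mu j}\,\langle f,e^{\mu t}Y_{\mu j}\rangle .
\end{equation}

Fix a large $\tau_0\in\Sigma+1/2$. For $\tau=\tau_0,\tau_0+1,\dots$, a Neumann series shows that $P:X_\tau\to L_\tau$ has an inverse $G_\tau$, with
\begin{equation}\label{eq_Gtau}
\|G_\tau\|_{L_\tau\to L_\tau}\le C/\tau .
\end{equation}
The same holds for $\tilde P$. The transpose $G_\tau^t$ is the inverse of $P^t:X_{-\tau}\to L_{-\tau}$. By (A), $G$ is the inverse of $P:X_0\to L_0$.

\begin{lem}\label{lem_vanish}
Let $\tau\in\Sigma+1/2$. Let $w\in H^2_{\rm loc}(\{t\ge T\})$ satisfy $w=\p_\nu w=0$ on the lateral boundary. If $w$ and $e^{\tau t}Pw$ belong to $L^2(\{t\ge T\})$, then so does $e^{\tau t}w$. The same holds at the other end, with $t$ replaced by $-t$, and for $P^t$, $\tilde P$, $\tilde P^t$ in place of $P$.
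\end{lem}

\begin{proof}
After multiplying by a cutoff in $t$, we may assume that $w\in X_0$ and that $w=0$ for $t\le T$. Suppose that $w\in X_\sigma$, where $\sigma<\sigma'\le\min(\sigma+1,\tau)$ are both admissible. Then $f=P_0w=Pw-Vw$ lies in $L_\sigma\cap L_{\sigma'}$. By \eqref{eq_jump},
\[
w=R_{\sigma'}f+e^{-\mu t}Y,\qquad Y\in E_\mu,\quad \sigma<\mu<\sigma',
\]
the last term being absent if there is no such $\mu\in\Sigma$. Take normal derivatives on the lateral boundary. The trace theorem shows that $e^{(\sigma'-\mu)t}\p_\nu Y$ is square integrable there. So $\p_\nu Y=0$, hence $Y=0$ and $w\in X_{\sigma'}$. Finitely many such steps lead from $0$ to $\tau$.
\end{proof}

For $\tau=\tau_0,\tau_0+1,\dots$, let
\[
\mathcal N_\tau=\{v\in X_0+X_\tau:Pv=0\}=\{(G-G_\tau)f:f\in L_0\cap L_\tau\}.
\]
To see the second equality, write $v=v_0+v_\tau$ and take $f=Pv_0=-Pv_\tau$. These are the solutions which are regular at $b$ and have at most a pole of a given order at $a$. The map $P_0:X_0+X_\tau\to L_0+L_\tau$ is onto and has a finite-dimensional kernel, and multiplication by $V$ is compact between these spaces. Hence $\dim\mathcal N_\tau<\infty$.

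The next result is the main place where the data are used.

\begin{prop}\label{prop_transfer}
For every $v\in\mathcal N_\tau$ there is a unique $\mathcal Tv\in\tilde{\mathcal N}_\tau$ such that $\p_\nu\mathcal Tv=\p_\nu v$ on $\Gamma_N\setminus\{b\}$.
\end{prop}

\begin{proof}
Uniqueness follows from unique continuation. For existence, it suffices to show that the two finite-dimensional spaces of normal derivatives have the same annihilator in $C_0^\infty(\Gamma_N\setminus\{b\};\C^m)$.

Let $h$ be such a test function, and let $H\in C_0^\infty(Z)$ have boundary values $h$. The functions
\[
u_h=H-G^tP^tH,\qquad u_h^\tau=H-G_\tau^tP^tH
\]
are the solutions of $P^tu=0$, $u|_{\p Z}=h$, in $L_0$ and in $L_{-\tau}$, respectively. For $v=(G-G_\tau)f$, Green's formula gives
\[
\int_{\p Z}\p_\nu v\cdot h\,dS=\langle v,P^tH\rangle=\langle f,u_h^\tau-u_h\rangle .
\]
So $h$ annihilates $\p_\nu\mathcal N_\tau$ if and only if $u_h=u_h^\tau$, that is, if and only if $u_h\in L_{-\tau}$. This is a condition at the end $t=-\infty$ only.

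By \eqref{eq_data}, the difference $w=u_h-\tilde u_h\in L_0$ has zero Cauchy data on $\Gamma_D$, and hence near this end. It satisfies $\tilde P^tw=(\tilde V-V)^tu_h$. If $u_h\in L_{-\tau}$, then Lemma \ref{lem_vanish} gives $w\in L_{-\tau}$, so that $\tilde u_h\in L_{-\tau}$. The converse follows by symmetry.
\end{proof}

For $\mu\in\Sigma$ with $\mu>\tau_0$, and $Y\in E_\mu$, define the complex geometric optics solutions
\[
v_Y=e^{-\mu t}Y-G_{\mu+1/2}(Ve^{-\mu t}Y),\qquad
u_Y=e^{\mu t}Y-G^t_{\mu-1/2}(V^te^{\mu t}Y)
\]
for $P$ and $P^t$, respectively. The function $v_Y$ is the only solution in $e^{-\mu t}Y+X_{\mu+1/2}$, and it belongs to $\mathcal N_{\mu+1/2}$. By \eqref{eq_Gtau} and the decay of $V$,
\begin{equation}\label{eq_rem}
\|v_Y-e^{-\mu t}Y\|_{L_{\mu+1/2}}+\|u_Y-e^{\mu t}Y\|_{L_{-\mu+1/2}}\le C\mu^{-1}\|Y\|_{L^2}.
\end{equation}

The remainder $r=v_Y-e^{-\mu t}Y$ vanishes on the boundary and satisfies $Pr=-Ve^{-\mu t}Y$. The elliptic estimate on the ball $D$ of radius $1/\mu$ about $z\in Z$ reads
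\[
|r(z)|\le C\mu^{n/2}\|r\|_{L^2(D)}+C\mu^{-2}\|Pr\|_{L^\infty(D)}.
\]
With \eqref{eq_harm} and \eqref{eq_rem}, this gives $|v_Y|\le C\mu^{(n-2)/2}e^{-\mu t}\|Y\|_{L^2}$ on compact subsets of $Z$. Similar bounds hold for $\tilde v_Y$ and $u_Y$. Write $v_{\mu j}$, $\tilde v_{\mu j}$, $u_{\mu j}$ for the solutions with $Y=Y_{\mu j}$. Since the solutions depend linearly on $Y$, we obtain on compact sets
\begin{equation}\label{eq_sup}
e^{2\mu t}\sum_j\big(|v_{\mu j}|^2+|\tilde v_{\mu j}|^2\big)+e^{-2\mu t}\sum_j|u_{\mu j}|^2\le C\mu^{n-2}.
\end{equation}

\begin{lem}\label{lem_cgo}
We have $\mathcal Tv_Y=\tilde v_Y$.
\end{lem}

\begin{proof}
Let $\tau=\mu+1/2$ and $w=\mathcal Tv_Y-v_Y\in X_0+X_\tau$. Then $w$ has zero Cauchy data near $t=+\infty$, and $\tilde Pw=(V-\tilde V)v_Y\in L_\tau$. By Lemma \ref{lem_vanish}, $w\in L_\tau$, and hence $w\in X_\tau$. So $\mathcal Tv_Y$ is a solution for $\tilde P$ in $e^{-\mu t}Y+X_\tau$.
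\end{proof}

\begin{prop}\label{prop_kernel}
There is a function $K_{ab}$ on $\{(x,y)\in Z\times Z:t(x)<t(y)\}$ which is a mixed kernel on each product $\{t<s_1\}\times\{t>s_2\}$, $s_1<s_2$. For almost every $y$ there is a constant $C_y$ such that
\begin{equation}\label{eq_diag}
|K_{ab}(x,y)-G(x,y)|\le C_y\big(1+(t(y)-t(x))^{5/2-n}\big)
\end{equation}
whenever $0<t(y)-t(x)\le1$.
\end{prop}

\begin{proof}
We first expand $G$. Let $f\in L^2(Z)$ have compact support, and let $\mu>\tau_0$. The function $f_1=f-VG_{\mu-1/2}f$ lies in $L_{\mu-1/2}\cap L_{\mu+1/2}$, and $\langle f_1,e^{\mu t}Y_{\mu j}\rangle=\langle f,u_{\mu j}\rangle$. By \eqref{eq_jump},
\[
G_{\mu-1/2}f=R_{\mu-1/2}f_1\in e^{-\mu t}Y+X_{\mu+1/2},\qquad Y=\frac1{2\mu}\sum_jY_{\mu j}\langle f,u_{\mu j}\rangle .
\]
It follows that $(G_{\mu-1/2}-G_{\mu+1/2})f=v_Y$.

Next let $v^l$ be a basis of $\mathcal N_{\tau_0}$, and choose compactly supported $\phi_l$ with $\langle v^l,\phi_k\rangle=\delta_{lk}$. Then $(G-G_{\tau_0})f=\sum_lv^l\langle f,u^l\rangle$, where the functions $u^l=(G^t-G^t_{\tau_0})\phi_l$ are solutions for $P^t$.

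If $f$ is supported in $\{t\le s\}$, then \eqref{eq_Gtau} shows that $G_\tau f\to0$ in $L^2(\{t>s\})$ as $\tau\to\infty$. Summing the telescoping series, we find that for $t(x)<t(y)$,
\[
G(x,y)=\sum_lv^l(y)u^l(x)^t+\sum_{\mu>\tau_0}\frac1{2\mu}\sum_jv_{\mu j}(y)u_{\mu j}(x)^t .
\]
Now define
\[
K_{ab}(x,y)=\sum_l\mathcal Tv^l(y)u^l(x)^t+\sum_{\mu>\tau_0}\frac1{2\mu}\sum_j\tilde v_{\mu j}(y)u_{\mu j}(x)^t .
\]
By \eqref{eq_sup}, both series converge locally uniformly on $\{t(x)<t(y)\}$. By elliptic estimates, so do their first derivatives. Thus $K_{ab}$ is a solution in each variable, and \eqref{eq_N} follows term by term from Proposition \ref{prop_transfer} and Lemma \ref{lem_cgo}.

To prove \eqref{eq_diag}, set
\[
\rho_\mu(y)=e^{\mu t(y)}\Big(\sum_j|\tilde v_{\mu j}(y)-v_{\mu j}(y)|^2\Big)^{1/2}.
\]
By \eqref{eq_harm} and \eqref{eq_rem}, the $L^2$ norm of $\rho_\mu$ on a compact set is $O(\mu^{n/2-2})$. Hence $\sum_\mu\mu^{(1-n)/2}\rho_\mu$ converges in $L^2_{\rm loc}$, and it is finite for almost every $y$. For such $y$ and $d=t(y)-t(x)\in(0,1]$, the Cauchy--Schwarz inequality and \eqref{eq_sup} give
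\[
|K_{ab}-G|(x,y)\le C_y+C_y\sum_\mu\mu^{n/2-2}\rho_\mu(y)e^{-\mu d}
\le C_y'\Big(1+\sup_{\mu\ge1}\mu^{n-5/2}e^{-\mu d}\Big).
\]
This implies \eqref{eq_diag}.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_counter}}\label{sec_4}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Transfer the kernels $K_{ab}$ of Proposition \ref{prop_kernel} back to the ball. Suppose that $(x,y)$ lies in the domains of both $K_{ab}$ and $K_{a'b'}$. By Lemma \ref{lem_glue}(iii), it also lies in the domain of $K_{ab'}$ or of $K_{a'b}$. Two applications of Lemma \ref{lem_glue}(ii) then give $K_{ab}(x,y)=K_{a'b'}(x,y)$. By Lemma \ref{lem_cover}(i), the kernels therefore define a single continuous function
\[
K(x,y),\qquad x\in\overline B,\quad y\in B,\quad x\ne y.
\]
Its rows are solutions for $P^t$ in $x$, and its columns solve $\tilde Pu=0$ in $y$.

Choose a countable dense set of pairs $(a,b)$, and let $y\in B$ be such that \eqref{eq_diag} holds for all of them. By Lemma \ref{lem_cover}(ii) and compactness, there are finitely many of these pairs and $c_0>0$ with the following property: each $x$ near $y$ satisfies $t_{ab}(y)-t_{ab}(x)\ge c_0|x-y|$ for one of them. So any row $d$ of $K(\cdot,y)-G(\cdot,y)$, viewed as a vector function, is a solution for $P^t$ in $\overline B\setminus\{y\}$ with
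\[
|d(x)|\le C\big(1+|x-y|^{5/2-n}\big).
\]

Let $E$ be the standard fundamental solution of $-\Delta$. Both $d$ and the Newtonian potential of $q^td$ are $o(E(x-y))$ as $x\to y$. Their sum is harmonic in a punctured neighborhood of $y$, so its singularity is removable. Thus $P^td=0$ in all of $B$, and $d=0$ by elliptic regularity and (A).

We have shown that $K(\cdot,y)=G(\cdot,y)$ for almost every $y$. By continuity, $K=G$ off the diagonal. Hence the columns of $G(x,\cdot)$ solve both $Pu=0$ and $\tilde Pu=0$ away from $x$. It follows that for almost every $y$,
\[
(q(y)-\tilde q(y))G(x,y)=0
\]
for all $x\neq y$ in a fixed countable dense subset of $B$. Since $G(x,y)=E(x-y)(I+o(1))$ as $x\to y$, the matrix $G(x,y)$ is invertible for $x$ near $y$. Therefore $q=\tilde q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
There are a unit vector $e$ and numbers $-1<\alpha<\beta<1$ such that $z\cdot e<\alpha$ on $\overline{\Gamma_D}$ and $z\cdot e>\beta$ on $\overline{\Gamma_N}$. Use the cylinder coordinates of Section \ref{sec_3} with $a=-e$ and $b=e$. On $\p B$ we have $e^{2t}=(1+z\cdot e)/(1-z\cdot e)$. So there are $s_1<s_2$ such that $t<s_1$ on $\overline{\Gamma_D}$ and $t>s_2$ on $\overline{\Gamma_N}$.

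Take a non-zero $0\le W\in C_0^\infty((s_1,s_2))$ and set
\[
q_s=c^{-2}W(t-s),
\]
for $s$ so small that $W(\cdot-s)$ is still supported in $(s_1,s_2)$. These potentials are distinct, non-negative and smooth on $\overline B$, and they vanish near $\overline{\Gamma_D}\cup\overline{\Gamma_N}$.

On the cylinder, the operator acts on $E_\mu$ as $-\p_t^2+\mu^2+W(t-s)$. Let $y_\pm^s$ be the solutions of this ordinary differential equation which equal $e^{\mp\mu t}$ near $\pm\infty$, and let $\mathcal W_\mu^s=(y_-^s)'y_+^s-y_-^s(y_+^s)'>0$. For $t'<s_1$ and $t>s_2$, the one-dimensional Green function equals
\[
\frac{y_-^s(t')y_+^s(t)}{\mathcal W_\mu^s}=\frac{e^{-\mu(t-t')}}{\mathcal W_\mu^s}.
\]
Since $y_\pm^s(t)=e^{\mp\mu s}y_\pm^0(t-s)$, the Wronskian $\mathcal W_\mu^s$ does not depend on $s$. So the Green kernel of $-\Delta+q_s$ on $\{t<s_1\}\times\{t>s_2\}$ does not depend on $s$. The same is then true of $\Lambda_{q_s}^{\Gamma_D,\Gamma_N}$.
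\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
(i). The vector $(u,\Delta u)$ solves the Schr\"odinger system with potential $\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$, and its Dirichlet data are the Navier data of $u$. So Theorem \ref{thm_main} applies.

(ii). We may assume that $\Gamma_D$ and $\Gamma_N$ are disjoint. Let $q=\gamma^{-1/2}\Delta\gamma^{1/2}$, which satisfies (A). For a voltage $f\in C_0^\infty(\Gamma_D)$, the current on $\Gamma_N$ equals $\gamma^{1/2}\Lambda_q^{\Gamma_D,\Gamma_N}(\gamma^{1/2}f)$. In the linked case, Theorem \ref{thm_main} determines $q$. Then $\gamma^{1/2}$ is the solution of $(-\Delta+q)u=0$ with the known boundary values. In the other case take $\gamma_s=u_s^2$, where $u_s>0$ solves $(-\Delta+q_s)u_s=0$ with $u_s|_{\p B}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm_manifold}}\label{sec_5}

Identify $\HH\cup\{\infty\}$ with $\overline B$ by a fixed M\"obius map, and let $p_*\in\p B$ correspond to $\infty$. We regard $U_D,U_N$ as subsets of $\overline B$, and set $\Gamma_D=U_D\cap\p B$ and $\Gamma_N=U_N\cap\p B$.

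Choose a continuous non-decreasing function $\beta:[0,1)\to[1,\infty)$ which equals $1$ on $[0,1/2]$ and tends to $\infty$ at $1$. Define $\pi_\eps:M\to\overline B$ by
\[
\pi_\eps(x)=\beta(|x|)x/\eps\quad\text{for }|x|<1,\qquad \pi_\eps=p_*\quad\text{elsewhere}.
\]
For $O\subset\overline B$, write $O^\eps=\pi_\eps^{-1}(O)$. For small $\eps$ we have $U_D^\eps=\eps U_D$ and $U_N^\eps=\eps U_N$. The map $\pi_\eps$ is a continuous surjection of compact spaces with connected fibers. So $O^\eps$ is connected whenever $O$ is.

A solution now means a harmonic function, for the relevant metric, which vanishes on $\p M$. Let $G,\tilde G$ be the Dirichlet Green kernels with respect to the Riemannian measures. By (a) and (b), the identity \eqref{eq_data} holds on $\Gamma_D^\eps\times\Gamma_N^\eps$. Unique continuation in each variable then gives
\begin{equation}\label{eq_UV}
G=\tilde G\quad\text{on }U_D^\eps\times U_N^\eps .
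\end{equation}
We define mixed kernels on $O_1^\eps\times O_2^\eps$ as in Definition \ref{def_mixed}. The proof of Lemma \ref{lem_glue} uses only connectedness and unique continuation, so the lemma remains valid.

\begin{prop}\label{prop_cross}
Let $(a,b)\in\Gamma_D\times\Gamma_N$ and $s_1<s_2$. Suppose that (a) and (b) hold, and that $\eps$ is small, depending only on $a,b,s_1,s_2$, the pattern and $L$. Then there is a mixed kernel on $\{t_{ab}<s_1\}^\eps\times\{t_{ab}>s_2\}^\eps$.
\end{prop}

\begin{proof}
We use a doubly orthogonal basis, as in \cite{Zeriahi}, \cite{OpenAI} and \cite{CJLT}. Write $t=t_{ab}$, with $t(a)=-\infty$ and $t(b)=+\infty$. Choose $T$ larger than $|s_1|$, $|s_2|$ and $|t(p_*)|$, such that $\{t\le-T\}\subset U_D$ and $\{t\ge T\}\subset U_N$. Fix $0<\delta<s_2-s_1$, and set
\begin{align*}
S_1&=\{t<-T-\delta\}^\eps,& Q_1&=\{t<s_1\}^\eps,& D_1&=\{t<T\}^\eps,\\
S_2&=\{t>T+\delta\}^\eps,& Q_2&=\{t>s_2\}^\eps,& D_2&=\{t>-T\}^\eps .
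\end{align*}
Choose exponents with
\[
0<\gamma_1<\frac{T-s_1}{2T+\delta},\qquad 0<\gamma_2<\frac{T+s_2}{2T+\delta},\qquad \gamma_1+\gamma_2>1 .
\]
By (a), $\tilde g(0)=I+O(\eps)$. So for small $\eps$, Proposition \ref{prop_three} gives
\begin{equation}\label{eq_two}
\|u\|_{L^2(Q_i)}\le C\|u\|_{L^2(S_i)}^{\gamma_i}\|u\|_{L^2(D_i)}^{1-\gamma_i}.
\end{equation}
This holds for solutions for $g$ in $D_1$ when $i=1$, and for solutions for $\tilde g$ in $D_2$ when $i=2$.

Let $\mathcal H$ be the Hilbert space of real solutions for $g$ in $L^2(D_1)$. The restriction $\mathcal H\to L^2(S_1)$ is injective. It factors through every Sobolev space on a neighborhood of $\overline{S_1}$, so its singular values $\sigma_k$ decay faster than any power of $k$. Let $e_k$ be an orthonormal basis of $\mathcal H$ whose restrictions to $S_1$ are orthogonal, with norms $\sigma_k$. Define
\[
f_k(y)=\sigma_k^{-2}\int_{S_1}\tilde G(x,y)e_k(x)\,dV_g(x),\qquad y\in D_2 .
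\]
This is a solution for $\tilde g$, and $\|f_k\|_{L^2(D_2)}\le C\sigma_k^{-1}$. For $y\in S_2$, \eqref{eq_UV} shows that $f_k(y)$ is the $k$th coefficient of $G(\cdot,y)\in\mathcal H$. Hence $\|f_k\|_{L^2(S_2)}\le C$. By \eqref{eq_two},
\[
\|e_k\|_{L^2(Q_1)}\|f_k\|_{L^2(Q_2)}\le C\sigma_k^{\gamma_1+\gamma_2-1}.
\]

So $K(x,y)=\sum_ke_k(x)f_k(y)$ converges in $L^2(Q_1\times Q_2)$, and by elliptic estimates it converges locally uniformly. It is a solution for $g$ in $x$ and for $\tilde g$ in $y$, and $K=G$ on $Q_1\times S_2$. By \eqref{eq_UV} and unique continuation in $y$, we have $K=\tilde G$ on $S_1\times Q_2$. By \eqref{eq_UV} again and unique continuation in $x$, we have $K=G$ on $Q_1\times(U_N^\eps\cap Q_2)$. This gives \eqref{eq_N}.
\end{proof}

We now prove the theorem. Let $U_0$ be a component of $U_D$, and let $B_0$ be an open ball, with center $y_0$, whose closure lies in $U_0\cap B$. By Lemma \ref{lem_cover}(i) and compactness, there are $\kappa>0$ and finite sets $\mathcal A\subset\Gamma_D$, $\mathcal B\subset\Gamma_N$ such that the sets
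\[
O_1^{ab}=\{t_{ab}<t_{ab}(y_0)-2\kappa\},\qquad(a,b)\in\mathcal A\times\mathcal B,
\]
cover $\overline B\setminus B_0$. Let $O_2^{ab}=\{t_{ab}>t_{ab}(y_0)-\kappa\}$, and let $O\subset B_0$ be an open neighborhood of $y_0$ contained in all the sets $O_2^{ab}$. These choices depend only on the pattern. We take $\eps_0$ so small that Proposition \ref{prop_cross} provides mixed kernels $K_{ab}$ on $(O_1^{ab})^\eps\times(O_2^{ab})^\eps$ for all these pairs.

Fix $y\in O^\eps$. By Lemma \ref{lem_glue}(iii), applied with the point $y_0$ and the constant $2\kappa$, a point of $O_1^{ab}\cap O_1^{a'b'}$ lies in $O_1^{ab'}$ or in $O_1^{a'b}$. By Lemma \ref{lem_glue}(ii), the functions $K_{ab}(\cdot,y)$ therefore define a single solution $k$ for $g$ in $(\overline B\setminus\overline{B_0})^\eps$.

By Lemma \ref{lem_glue}(i), $k$ has the Cauchy data of $\tilde G(\cdot,y)$ on $\Gamma_D^\eps$. Since $g=\tilde g$ on $U_0^\eps$, it follows that $k=\tilde G(\cdot,y)$ in the connected set $(U_0\setminus\overline{B_0})^\eps$. Extending $k$ by $\tilde G(\cdot,y)$ over $U_0^\eps$, we get a solution of
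\[
-\Delta_gk=\delta_y\ \text{ in }M,\qquad k|_{\p M}=0 .
\]
Thus $k=G(\cdot,y)$, and so $G=\tilde G$ on $U_0^\eps\times O^\eps$. The function $G-\tilde G$ is harmonic in $y\in U_0^\eps$, since the singularities cancel. Hence $G=\tilde G$ on $U_0^\eps\times U_0^\eps$.

Let $\Gamma=U_0^\eps\cap\p M$. Given $f\in C_0^\infty(\Gamma)$, choose a smooth extension $H$ supported in $U_0^\eps$. The two harmonic extensions of $f$ are $H+G\Delta_gH$ and $H+\tilde G\Delta_gH$, and they agree in $U_0^\eps$. So the two Dirichlet--to--Neumann maps agree on the single patch $\Gamma$. By the theorem of \cite{OpenAI} quoted in the introduction, $\tilde g=\Phi^*g$ with $\Phi|_\Gamma=\mathrm{Id}$.

Finally, let $y$ be an interior point of $U_N^\eps$. For $x\in\Gamma$, the isometry and \eqref{eq_UV} give
\[
\p_{\nu(x)}G(x,\Phi(y))=\p_{\nu(x)}\tilde G(x,y)=\p_{\nu(x)}G(x,y).
\]
By unique continuation, $G(\cdot,\Phi(y))=G(\cdot,y)$, so that $\Phi(y)=y$. Thus $\Phi$ is the identity on $U_N^\eps$. The same argument with $\Gamma_N^\eps$ in place of $\Gamma$ shows that it is the identity on $U_D^\eps$. This completes the proof of Theorem \ref{thm_manifold}.

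\appendix

\section{An almost sharp interpolation inequality}\label{appendix}

We keep the notation of Section \ref{sec_5}. As $\eps\to0$, the rescaled manifold approaches the ball, except near the single point $p_*$, to which all of the remaining geometry is collapsed. We show that this point does not affect the exponent in the three spheres inequality.

\begin{prop}\label{prop_three}
Let $a,b\in\p B\setminus\{p_*\}$ be distinct, and let $t=t_{ab}$. Let $t_0<t_1<t_2$ with $t_0<t(p_*)<t_2$, and let $0<\gamma<(t_2-t_1)/(t_2-t_0)$ and $L>0$. There is $\eps_0>0$, depending only on these quantities, with the following property. If $\eps<\eps_0$, and if $\|g\|_{C^2}\le L$ and $|g(0)-I|\le L\eps$ in the chart, then
\[
\|u\|_{L^2(\{t<t_1\}^\eps)}\le C\|u\|_{L^2(\{t<t_0\}^\eps)}^{\gamma}\|u\|_{L^2(\{t<t_2\}^\eps)}^{1-\gamma}
\]
for all solutions $u$ in $\{t<t_2\}^\eps$. The constant $C$ may depend on $M$, $g$ and $\eps$.
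\end{prop}

\begin{proof}
\emph{Step 1: a limiting function.} Suppose that the statement is false. Then there are manifolds $(M_j,g_j)$, numbers $\eps_j\to0$, and solutions $u_j$ whose norms on the sets with $t_2$, $t_0$, $t_1$ are, respectively,
\[
1,\qquad e^{-\tau_j},\qquad\text{at least }C_je^{-\gamma\tau_j}.
\]
Here $C_j$ can be as large as we like, and $e^{\gamma\tau_j}\ge C_j$. We may therefore assume that $C_j^2\ge\operatorname{vol}(M_j)$ and that $\log(1/\eps_j)=o(\tau_j)$.

For $z\in\{t<t_2\}\subset\overline B$, let
\[
\psi(z)=\limsup_{j\to\infty,\ \pi_{\eps_j}(x)\to z}\tau_j^{-1}\log|u_j(x)| .
\]
This function is upper semicontinuous. Local elliptic estimates give $\psi\le0$ away from $p_*$, and $\psi\le-1$ on $\{t<t_0\}$. By the maximum principle in $M_j$, the value $\psi(p_*)$ is at most the maximum of $\psi$ on any small hemisphere around $p_*$. We also have $\max_{\{t\le t_1\}}\psi\ge-\gamma$. To reach a contradiction, it is thus enough to show that
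\begin{equation}\label{eq_goal}
\psi\le-\frac{t_2-t}{t_2-t_0}\quad\text{on }\{t_0\le t<t_2\}\setminus\{p_*\}.
\end{equation}

\emph{Step 2: reflection.} In the rescaled coordinates $x/\eps_j$, the metrics $g_j$, multiplied by $\eps_j^{-2}$, converge to the Euclidean metric in $C^2_{\rm loc}(\HH)$. The change of variables
\[
x^\alpha\mapsto x^\alpha-x^n(g_j^{n\alpha}/g_j^{nn})(x',0),\qquad\alpha<n,
\]
tends to the identity in $C^2_{\rm loc}$ and makes $g_j^{n\alpha}$ vanish on the boundary. Reflect the metric across the boundary, and extend $u_j$ as an odd function.

Then pass to the M\"obius coordinates $w$ of Section \ref{sec_3}, in which $t=\log|w|$, and let $w_*$ correspond to $p_*$. On compact subsets of $\{0<|w|<e^{t_2}\}\setminus\{w_*\}$, for large $j$, we have
\[
h_j^{ik}\p_i\p_ku_j+X_j\cdot\nabla u_j=0 .
\]
Here $h_j\to I$ in the Lipschitz norm, and the $X_j$ are uniformly bounded. We extend $\psi$ as an even function.

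\emph{Step 3: a maximum principle for $\psi$.} Call a smooth function $\varphi$ \emph{good} at $w_0$ if $\tr_\Pi\varphi''(w_0)>0$ for every two-dimensional subspace $\Pi$ containing $\nabla\varphi(w_0)$. We claim that if $\varphi$ is good at $w_0\ne w_*$, and $\psi(w_0)>-\infty$, then $\psi+\varphi$ does not have a local maximum at $w_0$. Suppose that it does.

Assume first that $\nabla\varphi(w_0)\ne0$. Subtracting $|w-w_0|^4$ from $\varphi$, we may assume that the maximum is strict. Let $m_0$ be its value. Goodness is H\"ormander's pseudoconvexity condition, and it yields the Carleman estimate
\[
\tau^3\|e^{\tau\varphi}v\|^2+\tau\|e^{\tau\varphi}\nabla v\|^2\le C\|e^{\tau\varphi}h_j^{ik}\p_i\p_kv\|^2
\]
for large $\tau$ and for $v\in H^2$ supported near $w_0$, see \cite[Section 28.2]{Hormander}. The estimate is uniform for large $j$. Indeed, its proof by integration by parts differentiates the coefficients only once, so a perturbation which is small in the Lipschitz norm is absorbed by the left hand side. The first order terms are absorbed as well.

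Apply the estimate to $\chi u_j$ with $\tau=\tau_j$, where $\chi$ is a cutoff equal to $1$ near $w_0$. On a neighborhood of the support of $\nabla\chi$ we have $\psi+\varphi\le m_0-3\delta$ for some $\delta>0$. Elliptic estimates on balls of radius $1/\tau_j$ then give $\|e^{\tau_j\varphi}\chi u_j\|\le e^{\tau_j(m_0-2\delta)}$ for large $j$. The same estimates now give $e^{\tau_j\varphi}|u_j|\le e^{\tau_j(m_0-\delta)}$ near $w_0$. This contradicts $\psi(w_0)+\varphi(w_0)=m_0$.

Assume next that $\nabla\varphi(w_0)=0$. Then $H=\varphi''(w_0)$ has positive trace on every plane. Subtracting a suitable small multiple of $|w-w_0|^2$, we may assume in addition that $H$ is invertible and that the maximum is strict. Let $\xi$ be an eigenvector of $H$ with a positive eigenvalue. For small $s>0$, the function $\psi+\varphi+s\,\xi\cdot(w-w_0)$ attains its maximum over a fixed small ball about $w_0$ at a point $w_s$. We have $w_s\to w_0$ as $s\to0$, and $\xi\cdot(w_s-w_0)\ge0$. By the first case, $\nabla\varphi(w_s)+s\xi=0$. Hence $w_s-w_0=-sH^{-1}\xi+o(s)$, and $\xi\cdot(w_s-w_0)<0$ for small $s$. This contradiction proves the claim.

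\emph{Step 4: comparison.} Fix $t_0'<t_0$ and $t_0<t_2'<t_2$, and consider the shell $t_0'\le t\le t_2'$. For small $\kappa,\eta>0$, let
\[
\varphi_0=\frac{t_2-t}{t_2-t_0}+\kappa t^2,\qquad\varphi=\varphi_0+\eta\log|w-w_*| .
\]
For a plane $\Pi$, let $\perp$ denote the component orthogonal to $\Pi$. We have
\[
\tr_\Pi(\log|w|)''=2|w^\perp|^2/|w|^4 .
\]
Since $\varphi_0$ is a strictly convex function of $t=\log|w|$ with non-vanishing derivative, it follows that
\[
\tr_\Pi\varphi_0''\ge c_\kappa-C|(\nabla\varphi_0)^\perp|^2
\]
on the shell, for some $c_\kappa>0$. If $\Pi$ contains $\nabla\varphi$, then $(\nabla\varphi_0)^\perp=-\eta(w-w_*)^\perp/|w-w_*|^2$. So for small $\eta$,
\[
\tr_\Pi\varphi''\ge c_\kappa+(2\eta-C\eta^2)\frac{|(w-w_*)^\perp|^2}{|w-w_*|^4}\ge c_\kappa .
\]
Thus $\varphi$ is good at every point of the shell other than $w_*$. Moreover, $\psi+\varphi$ tends to $-\infty$ at $w_*$.

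By Step 3, $\psi+\varphi$ is bounded on the shell by its maximum over the two boundary spheres. On these spheres we have $\psi\le-1$ and $\psi\le0$, respectively. Letting $\eta\to0$, then $\kappa\to0$, and finally $t_0'\to t_0$ and $t_2'\to t_2$, we obtain \eqref{eq_goal}.
\end{proof}

\end{document}
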